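# Integrability of the Fourier transform of an indicator function: a cap inequality, a criterion for convex bodies, and sharp examples in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebedev proved that $\widehat{1_D}\notin L^p(\mathbb R^n)$ if $D$ is a bounded domain with $C^{1,\omega}$ boundary and a certain integral involving $\omega$ diverges. He showed that this is sharp for $n=2$. We replace his theorem by an inequality that holds for every bounded measurable set and on every ray. For convex bodies the integrated inequality can be reversed, which characterizes the convex bodies $K$ with $\widehat{1_K}\in L^p$. We then show that Lebedev's condition is sharp in every dimension, even among strictly convex bodies. This answers the three questions left open in his paper.

## 1. Introduction

Throughout, $n\ge2$ and $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. A convex body is a compact convex set with nonempty interior. It is strictly convex if its boundary contains no segment. The closed unit ball is denoted by $B$.

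A *modulus* is a continuous nondecreasing function $\omega$ on $[0,\infty)$ that vanishes exactly at $0$, normalized by $\omega(1)=1$. We write $\partial D\in C^{1,\omega}$ if $\partial D$ is $C^1$ and its outer unit normal has modulus of continuity $O(\omega(\delta))$ as $\delta\to0$. For $1<p<2$ put
$$
\chi(\delta)=\delta\,\omega(\delta),\qquad 
I_p(\omega)=\int_0^1\frac{\delta^{n(p-1)-1}}{\omega(\delta)^{n-p}}\,d\delta .
$$

### Previously known results

One has $\widehat{1_D}\in L^p$ for $p>2n/(n+1)$ if $D$ is a convex body (Herz [6]) or a bounded $C^1$ domain (Lebedev [8, Theorem 1]). Ko and Lee [7] proved a weak-type estimate at the endpoint. The best results I know on how far the exponent can drop in a given smoothness class are Lebedev's.

* **[8, Theorem 2].** If $D$ is a bounded domain, $\partial D\in C^{1,\omega}$ and $I_p(\omega)=\infty$, then $\widehat{1_D}\notin L^p$. In particular, the exponent $2n/(n+1)$ is exact for $C^{1,1}$ domains.
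* **[8, Theorem 3 and Remark 3].** If $n=2$ and $\omega(2\delta)<2\omega(\delta)$ for small $\delta$, there is a bounded $C^{1,\omega}$ domain with $\widehat{1_D}\in L^p$ whenever $I_p(\omega)<\infty$. It can be chosen convex, or alternatively without boundary segments.

Lebedev left three questions open [8, §3]. To my knowledge they have not been answered since.

1. Is his Theorem 2 sharp for $n\ge3$?
2. Can the sharp examples be strictly convex?
3. Is there a strictly convex body, of any smoothness, with $\widehat{1_K}\in\bigcap_{p>1}L^p$?

For convex bodies, pointwise upper bounds for $\widehat{1_K}$ in terms of caps are due to Podkorytov [10] in the plane, and to Bruna, Nagel and Wainger [4] for smooth bodies of finite type. Brandolini, Colzani and Travaglini [2] proved matching $L^2$ lower bounds along rays for smooth convex bodies of finite type. They also noted that the pointwise upper bound fails for general convex bodies in $\mathbb R^3$.

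### New results

For a bounded measurable set $E$ with $|E|>0$, define
$$
h_E(y)=\operatorname*{ess\,sup}_{x\in E}x\cdot y,\qquad 
V_E(y)=\big|\{x\in E:\ x\cdot y\ge h_E(y)-1\}\big|.
$$
Thus $V_E(r\theta)$ is the volume of the cap of depth $1/r$ in the direction $\theta\in S^{n-1}$.

Call $\theta$ an *$\omega$-direction* of $E$ if there are $M\ge1$, $r_0>0$ and a point $x_0$ with $x_0\cdot\theta=h_E(\theta)$ such that
$$
\{x_0+u-s\theta:\ u\perp\theta,\ |u|<r_0,\ \chi(M|u|)<s<r_0\}\subset E .
$$
This is a one-sided condition at a single point. No uniformity in $\theta$ is required.

**Theorem 1.** *Let $E\subset\mathbb R^n$ be bounded and measurable, with $|E|>0$.*

*(a) For every $\theta\in S^{n-1}$ and every $0<p<\infty$,*
$$
\int_0^\infty|\widehat{1_E}(r\theta)|^p\,r^{n-1}dr\ \ge\ e^{-p}\int_0^\infty V_E(r\theta)^p\,r^{n-1}dr. \tag{1}
$$

*(b) If $1<p<2$ and $I_p(\omega)=\infty$, the left side of (1) is infinite for every $\omega$-direction $\theta$. Hence $\widehat{1_E}\notin L^p$ unless the $\omega$-directions form a null set.*

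*(c) Every direction is an $\omega$-direction of a bounded $C^{1,\omega}$ domain.*

This weakens the hypothesis of Lebedev's Theorem 2. Under his hypothesis it also strengthens the conclusion, since divergence holds on every ray. Here is one consequence.

**Corollary 1.** *Let $D$ be a bounded $C^1$ domain whose boundary is locally the graph of a function in $W^{2,n-1}$. For $1<p<2$, we have $\widehat{1_D}\in L^p$ if and only if $p>2n/(n+1)$.*

Lebedev proved this for $C^{1,1}=W^{2,\infty}$. The class in Corollary 1 is not contained in any Hölder class $C^{1,\alpha}$.

For a convex body $K$ and $x\in K$, let
$$m_K(x)=|K\cap(2x-K)|$$
be the volume of the Macbeath region at $x$ [9].

**Theorem 2.** *For every convex body $K\subset\mathbb R^n$ and every $1\le p\le2$,*
$$
\int_{\mathbb R^n}|\widehat{1_K}(\xi)|^p\,d\xi\ \asymp\ \int_{\mathbb R^n}V_K(y)^p\,dy\ \asymp\ \int_K m_K(x)^{p-2}\,dx ,
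$$
*with constants depending only on $n$. In particular, the three integrals are finite or infinite together.*

Bampouras and Perfekt [1] study the inequality $\int_K|f|^pm_K^{p-2}\le C\|\widehat f\|_p^p$ for all $f$ supported in $K$, with $1\le p<2$. They prove it for each polytope and show that it fails for the ball. Theorem 2 shows that for $f=1_K$ it holds, together with its converse, uniformly over all convex bodies. The upper bound for $\|\widehat{1_K}\|_p$ is a short consequence of a partition of unity of the kind constructed in [1]. The main new point is the lower bound.

Call a modulus *regular* if $\omega(\delta)/\delta$ is nonincreasing.

**Theorem 3.** *For every $n\ge2$ and every regular modulus $\omega$, there is an origin-symmetric, strictly convex body $K\subset\mathbb R^n$ with $\partial K\in C^{1,\omega}$ such that, for all $1<p<2$,*
$$
\widehat{1_K}\in L^p(\mathbb R^n)\iff I_p(\omega)<\infty .
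$$

Regularity is no real restriction. For any modulus put $\omega_*(\delta)=\inf_{0<\lambda\le1}\omega(\lambda\delta)/\lambda$. The modulus of continuity of a gradient on a ball is subadditive, so $\omega$ and $\omega_*$ define the same class of boundaries. Either $\omega_*\equiv0$ and the class contains no bounded domain, or $\omega_*$ is a multiple of a regular modulus. Under Lebedev's hypothesis, $\omega_*\asymp\omega$ near $0$.

Taking $\omega(\delta)=\delta^\alpha$ or $\omega(\delta)=1/\log(e/\delta)$ on $(0,1]$ gives the following.

**Corollary 2.** *Let $n\ge2$.*

*(a) For $0<\alpha\le1$ there is a strictly convex $C^{1,\alpha}$ body with $\widehat{1_K}\in L^p$ exactly for $p>1+\frac{(n-1)\alpha}{n+\alpha}$.*

*(b) There is a strictly convex $C^1$ body with $\widehat{1_K}\in L^p$ for all $p>1$.*

So all three questions have positive answers.

### A discrete form of $I_p(\omega)$

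For $k\ge0$ put
$$
a_k=\max\{\delta\in[0,1]:\omega(\delta)\le2^{-k}\},\qquad t_k=\chi(a_k)=2^{-k}a_k .
$$
Then $\omega(a_k)=2^{-k}$, $a_k\downarrow0$ and $t_{k+1}\le t_k/2$. For $0<\delta\le1$ and $1<p<2$, summing a geometric series gives
$$\omega(\delta)^{-(n-p)}\asymp\sum_{k:\ a_k\ge\delta}2^{k(n-p)}.$$
Multiplying by $\delta^{n(p-1)-1}$ and integrating, we obtain
$$
I_p(\omega)\asymp\sum_{k\ge0}2^{k(n-p)}a_k^{n(p-1)}, \tag{2}
$$
with constants depending on $n$ and $p$.

## 2. The cap inequality

**Proof of Theorem 1(a).** Fix $\theta$ and put
$$
F(z)=\int_E e^{iz(h_E(\theta)-x\cdot\theta)}dx .
$$
This entire function is bounded in the upper half-plane. For $r>0$,
$$
|F(\pm r)|=|\widehat{1_E}(r\theta)|,\qquad F(ir)\ge e^{-1}V_E(r\theta).
$$

Let $dP(s)=\frac2\pi\frac{ds}{1+s^2}$, a probability measure on $(0,\infty)$. For a bounded holomorphic function in the half-plane, $\log|F|$ is at most the Poisson integral of its boundary values. Since $|F|$ is even on $\mathbb R$, this reads
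$$
\log F(ir)\le\int_0^\infty\log|F(rs)|\,dP(s).
$$
The measure $P$ is invariant under $s\mapsto1/s$, so $\int\log s\,dP(s)=0$. By Jensen's inequality,
$$
F(ir)^p\le\exp\int_0^\infty\log\big(|F(rs)|^ps^n\big)\,dP(s)\le\int_0^\infty|F(rs)|^ps^n\,dP(s).
$$
Integrate against $r^{n-1}dr$, use Tonelli's theorem and substitute $u=rs$. The result is
$$
\int_0^\infty F(ir)^pr^{n-1}dr\le\int_0^\infty|F(u)|^pu^{n-1}du ,
$$
which gives (1). ∎

**Proof of (b).** We have $\chi(a_k/2)\le t_k/2$. So for all large $k$, the set $E$ contains the cylinder
$$
\{x_0+u-s\theta:\ u\perp\theta,\ |u|<a_k/(2M),\ t_k/2<s<t_k\}.
$$
Hence $V_E(r\theta)\ge c\,t_ka_k^{n-1}$ for $0<r\le1/t_k$.

The intervals $(1/(2t_k),1/t_k)$ are disjoint. For large $k$, the $k$-th interval contributes at least
$$
c'\,t_k^{p-n}a_k^{(n-1)p}=c'\,2^{k(n-p)}a_k^{n(p-1)}
$$
to the right side of (1). The sum of these contributions diverges by (2). The last assertion follows by polar coordinates. ∎

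**Proof of (c).** Let $x_0$ maximize $x\cdot\theta$ on $\overline D$. The outer normal at $x_0$ is $\theta$. Near $x_0$, the domain consists of the points $x_0+u-s\theta$ with $u\perp\theta$ and $s>g(u)$, where $g(0)=0$ and $|\nabla g(u)|\le C\omega(2|u|)$. Thus
$$g(u)\le C|u|\,\omega(2|u|)\le\chi(M|u|),\qquad M=\max(C,2).\qquad ∎$$

**Proof of Corollary 1.** Sufficiency is [8, Theorem 1]. For $\omega(\delta)=\delta$, we have $I_p(\omega)=\infty$ exactly when $p\le2n/(n+1)$. It therefore suffices to show that almost every $\theta$ is an $\omega$-direction for this modulus. We use the argument behind Alexandrov's maximum principle.

Cover $\partial D$ by finitely many patches. In a given patch, after a rotation, $D$ lies below the graph of a function $g\in C^1\cap W^{2,n-1}(U)$, where $U\subset\mathbb R^{n-1}$ is an open ball. Functions in $W^{2,q}_{\rm loc}(\mathbb R^d)$ with $q\ge1$ and $q>d/2$ have a second-order Taylor expansion almost everywhere [5]. Thus, for $w$ outside a null set $X\subset U$,
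$$
g(w+z)=g(w)+\nabla g(w)\cdot z+O(|z|^2)\qquad(z\to0). \tag{3}
$$

Let $Y$ be the set of $y\in\mathbb R^{n-1}$ for which $g(w)-y\cdot w$ has a strict local maximum at a point of $X$. We claim that $Y$ is null.

Take an open set $O$ with $X\subset O\subset U$, and exhaust it by increasing open sets $O_i\Subset O$. Let $g_j$ be mollifications converging to $g$. If the strict local maximum lies in $O_i$, then $g_j(w)-y\cdot w$ has a local maximum in $O_i$ for all large $j$. So $Y$ is contained in the increasing union $\bigcup_i\liminf_j\nabla g_j(O_i)$. By Fatou's lemma and the area formula,
$$
\big|\liminf_j\nabla g_j(O_i)\big|\le\liminf_j\int_{O_i}|\det D^2g_j|\le\int_O|D^2g|^{n-1}.
$$
The right side can be made arbitrarily small by the choice of $O$. This proves the claim.

The convex homogeneous function $h_D$ is differentiable at almost every $\theta\in S^{n-1}$. For such $\theta$, the function $x\cdot\theta$ has a unique maximizer $x_0$ on $\overline D$. Suppose $x_0=(w_0,g(w_0))$ lies in our patch. Then $\theta=(-y,1)/\sqrt{1+|y|^2}$ with $y=\nabla g(w_0)$, and $w_0$ is a strict local maximum of $g(w)-y\cdot w$.

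By the claim, after discarding a null set of directions we have $w_0\notin X$. Then (3) shows that $D$ contains an open ball tangent to the supporting hyperplane at $x_0$. So $\theta$ is an $\omega$-direction for $\omega(\delta)=\delta$. ∎

## 3. Convex bodies: proof of Theorem 2

In this section all constants depend only on $n$. For $x\in\operatorname{int}K$ put
$$N_x=(K-x)\cap(x-K).$$
This is an origin-symmetric convex body, and $|N_x|=m_K(x)$. Theorem 1(a) gives $\int V_K^p\le e^2\int|\widehat{1_K}|^p$. Two more inequalities complete the proof.

### 3.1. The inequality $\int_Km_K^{p-2}\le C\int V_K^p$

For $x\in\operatorname{int}K$, let
$$K^x=(K-x)^\circ=\{y:\ x\cdot y\ge h_K(y)-1\},$$
where $^\circ$ denotes the polar body. Write $V_K^p=V_K^{p-1}\cdot V_K$ and apply Tonelli's theorem:
$$
\int_{\mathbb R^n}V_K(y)^p\,dy=\int_K\int_{K^x}V_K(y)^{p-1}\,dy\,dx. \tag{4}
$$
If $y\in K^x$, the cap defining $V_K(y)$ contains $\{x+u:\ u\in N_x,\ u\cdot y\ge0\}$. Hence $V_K(y)\ge m_K(x)/2$.

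Next, $N_x^\circ=\operatorname{conv}(K^x\cup-K^x)\subset K^x-K^x$. The Rogers–Shephard inequality gives $|K^x-K^x|\le4^n|K^x|$. John's ellipsoid theorem gives $|N_x|\,|N_x^\circ|\ge n^{-n/2}|B|^2$. Therefore $|K^x|\ge c/m_K(x)$.

The inner integral in (4) is thus at least $c\,m_K(x)^{p-2}$, as required.

### 3.2. The inequality $\int|\widehat{1_K}|^p\le C\int_Km_K^{p-2}$

The covering below is the standard one by Macbeath regions; compare [1, §2].

If $0<\lambda<1$ and $x'=x+\lambda w$ with $w\in N_x$, then
$$
(1-\lambda)N_x\subset N_{x'}\subset(1+\lambda)N_x. \tag{5}
$$
The first inclusion holds because $x'+(1-\lambda)N_x\subset x+N_x\subset K$. For the second, let $u\in N_{x'}$. Then
$$
x\pm\frac{u}{1+\lambda}=\frac{1}{1+\lambda}(x'\pm u)+\frac{\lambda}{1+\lambda}(x-w)\in K .
$$

Choose a maximal family of points $x_j\in\operatorname{int}K$ such that the sets $x_j+\frac1{20}N_j$ are pairwise disjoint, where $N_j=N_{x_j}$. The family is countable. Put $m_j=|N_j|$ and $Q_j=x_j+\frac14N_j$.

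*Covering.* Let $x\in\operatorname{int}K$. By maximality, $x+\frac1{20}N_x$ meets some $x_j+\frac1{20}N_j$. Applying (5) at a common point gives $N_x\subset\frac{21}{19}N_j$. Hence $x\in x_j+\frac18N_j$.

*Bounded overlap.* Suppose that $Q_j$ meets $x+\frac14N_x$. Applying (5) at a common point gives
$$
\tfrac12N_x\subset N_j\subset2N_x. \tag{6}
$$
Thus $x_j+\frac1{20}N_j$ lies in $x+N_x$ and has volume at least $40^{-n}|N_x|$. By disjointness, there are at most $40^n$ such indices $j$.

*Partition of unity.* By John's theorem, there are invertible linear maps $T_j$ with $B\subset T_j^{-1}N_j\subset\sqrt n\,B$. Let $g_j$ be the convolution of the indicator of $\frac3{16}T_j^{-1}N_j$ with a fixed smooth probability density supported in $\frac1{16}B$. Put $\varphi_j(x)=g_j(T_j^{-1}(x-x_j))$.

Then $0\le\varphi_j\le1$, $\varphi_j=1$ on $x_j+\frac18N_j$, and $\operatorname{supp}\varphi_j\subset Q_j$. Also
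$$
|\partial_{u_1}\cdots\partial_{u_l}\varphi_j|\le C_{n,l}\qquad\text{for }u_1,\dots,u_l\in N_j. \tag{7}
$$
Put $\psi_j=\varphi_j/\sum_i\varphi_i$ on $\operatorname{int}K$, and $\psi_j=0$ elsewhere. The denominator is a locally finite sum and is at least $1$. We have $\sum_j\psi_j=1_{\operatorname{int}K}$.

At most $40^n$ of the sets $Q_i$ meet $Q_j$, and for these $N_j\subset2N_i$ by (6). So $\psi_j$ also satisfies (7), with larger constants. The functions $\psi_j(x_j+T_j\,\cdot)$ are therefore supported in $\sqrt n\,B$, and their derivatives of each order are bounded uniformly in $j$. The norm $\|\widehat f\|_1$ is invariant under invertible affine changes of variable. Hence $\|\widehat{\psi_j}\|_1\le C$.

*Interpolation.* For finitely supported sequences $(c_j)$, define $Tc=\sum_jc_jm_j^{-1}\widehat{\psi_j}$. Then
$$
\|Tc\|_1\le C\sum_j\frac{|c_j|}{m_j}.
$$
By Plancherel's theorem, the Cauchy–Schwarz inequality and $\sum_j\psi_j\le1$,
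$$
\|Tc\|_2^2\le(2\pi)^n\sum_j\frac{|c_j|^2}{m_j^2}\int\psi_j\le(2\pi)^n\sum_j\frac{|c_j|^2}{m_j}.
$$
The Riesz–Thorin theorem gives $\|Tc\|_p^p\le C\sum_j|c_j|^p/m_j$ for $1\le p\le2$.

Take $c_j=m_j$ for $j\le J$ and $c_j=0$ otherwise. As $J\to\infty$, $Tc$ converges pointwise to $\widehat{1_K}$. By Fatou's lemma,
$$\|\widehat{1_K}\|_p^p\le C\sum_jm_j^{p-1}.$$
Finally, (5) shows that $m_K\asymp m_j$ on the disjoint sets $x_j+\frac1{20}N_j$. So $\sum_jm_j^{p-1}\le C\int_Km_K^{p-2}$. Theorem 2 is proved. ∎

## 4. Approximation by zonotopes

A *zonotope* is a finite Minkowski sum $Z=\sum_i[-v_i,v_i]$. Its support function is $\sum_i|v_i\cdot y|$. For a given list of generators $v_i$, put
$$\sigma_p(Z)=\sum_i|v_i|^{p-1}.$$

We use Shephard's theorem [11]: a $d$-dimensional zonotope is the union of translates of the parallelepipeds $\sum_{i\in I}[-v_i,v_i]$, one for each $d$-element set $I$ that indexes linearly independent generators.

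Suppose $Z\subset\mathbb R^n$ has nonempty interior. Its facet with normal $\theta$ is a translate of $\sum_{v_i\perp\theta}[-v_i,v_i]$. Any $n-1$ independent generators are parallel to exactly two facets. Apply Shephard's theorem to each facet. It follows that $\partial Z$ is a finite union of $(n-1)$-dimensional parallelepipeds $F$ whose $(n-1)$-dimensional volumes satisfy
$$
\sum_F|F|^{p-1}\le2\sum_{|I|=n-1}\ \prod_{i\in I}|v_i|^{p-1}\le2\,\sigma_p(Z)^{n-1}\qquad(p>1). \tag{8}
$$

In the plane, a link between polygonal approximation and average Fourier decay appears in [3]. We need the following criterion, which takes the sizes of the faces into account.

**Proposition 4.** *Let $K=-K$ be a convex body and $1<p<2$. Let $t_0>t_1>\cdots$ tend to $0$. Suppose that $Z_k$, $k\ge1$, are zonotopes such that $|h_K(y)-h_{Z_k}(y)|\le C_0t_k|y|$ for all $y$, and*
$$
\sum_{k\ge1}t_{k-1}^{\,p-1}\,\sigma_p(Z_k)^{n-1}<\infty .
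$$
*Then $\widehat{1_K}\in L^p$.*

**Proof.** Constants may depend on $K$, $p$ and $C_0$. Write $\|\cdot\|_K$ for the norm with unit ball $K$, and put
$$\Sigma_\tau=\{x:\ 1-4\tau\le\|x\|_K\le1-2\tau\},\qquad0<\tau\le\tfrac1{16}.$$
We first show that if a zonotope $Z$ satisfies $(1-\tau)K\subset Z\subset K$, then
$$
\int_{\Sigma_\tau}m_K^{p-2}\le C\,\tau^{p-1}\sigma_p(Z)^{n-1}. \tag{9}
$$

For $x\in\Sigma_\tau$ we have
$$1-4\tau\le\|x\|_Z\le\frac{1-2\tau}{1-\tau}\le1-\tau.$$
So $x=(1-s)z$, where $\tau\le s\le4\tau$ and $z$ lies in one of the parallelepipeds $F$ of (8). Let $d_F$ be the distance from $0$ to the hyperplane containing $F$. Let $m_F(z)$ be the $(n-1)$-dimensional volume of $W=(F-z)\cap(z-F)$. The set
$$
\{\lambda z+\tfrac12w:\ 1-2s\le\lambda\le1,\ w\in W\}
$$
is symmetric about $x$. It lies in $\operatorname{conv}(\{0\}\cup F)\subset K$, because $\lambda\ge\frac12$. Computing its volume gives
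$$m_K(x)\ge2^{2-n}s\,d_F\,m_F(z).$$

On the cone over $F$ we have $dx=d_F(1-s)^{n-1}ds\,dz$. Since $p-2<0$ and $d_F\le C$,
$$
\int_{\Sigma_\tau}m_K^{p-2}\le C\,\tau^{p-1}\sum_F\int_Fm_F(z)^{p-2}dz .
$$
For the unit cube, $m_F(z)=\prod_i2\min(z_i,1-z_i)$. An affine change of variables therefore gives
$$\int_Fm_F^{p-2}=(p-1)^{1-n}|F|^{p-1}.$$
Now (9) follows from (8).

Choose $r>0$ with $rB\subset K$, and put $\varepsilon_k=C_0t_k/r$. For large $k$ we have $(1-\varepsilon_k)K\subset Z_k\subset(1+\varepsilon_k)K$. So (9) applies with $Z=(1+\varepsilon_k)^{-1}Z_k$ whenever $2\varepsilon_k\le\tau\le\frac1{16}$.

For each sufficiently small dyadic number $\tau$, use the index $k$ with $2\varepsilon_k\le\tau<2\varepsilon_{k-1}$. For fixed $k$, the sum of the corresponding numbers $\tau^{p-1}$ is at most $Ct_{k-1}^{p-1}$. By hypothesis, $m_K^{p-2}$ is therefore integrable over the union of these shells.

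The rest of $\operatorname{int}K$ lies in $\lambda K$ for some $\lambda<1$, and there $m_K\ge(1-\lambda)^n|K|$. Thus $\int_Km_K^{p-2}<\infty$, and Theorem 2 applies. ∎

## 5. Proof of Theorem 3

We first build a planar body with the right smoothness and with efficient polygonal approximations. Adding copies of it in all coordinate planes gives a smooth body in $\mathbb R^n$. Averaging over a very thin Cantor set of linear maps then makes the body strictly convex.

### Step 1. A planar support function

By regularity, the sequence $\kappa_k=2^ka_k=a_k/\omega(a_k)$ is nonincreasing. Let $\kappa_\infty\ge0$ be its limit. Identify $\mathbb R/\mathbb Z$ with $[0,1)$. Let $U_l$ be the uniform probability measure on $\{i2^{-l}:0\le i<2^l\}$, and put
$$
\mu_k=\kappa_\infty\,du+\sum_{l\ge k}(\kappa_l-\kappa_{l+1})U_l,\qquad\mu=\mu_0 .
$$
Every half-open arc $J$ of length $2^{-k}$ has $U_l(J)=2^{-k}$ for $l\ge k$. Hence
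$$
\mu(J)\ge\mu_k(J)=a_k. \tag{10}
$$
Let $\mathbf e(u)=(\cos\pi u,\sin\pi u)$ and define
$$
H(y)=\int|y\cdot\mathbf e(u)|\,d\mu(u),\qquad y\in\mathbb R^2 .
$$
Since $\mu$ is a probability measure of full support, $H$ is a norm.

For a seminorm $h$, write
$$\Delta_h(y,y')=h(y)+h(y')-h(y+y')\ge0.$$
This quantity is additive in $h$. Also put
$$S_k(p)=\sum_{l=0}^k2^la_l^{p-1}.$$

**Lemma 5.**

*(i) For each $k$ there is a planar zonotope with support function $H_k$ such that $|H(y)-H_k(y)|\le\pi t_k|y|$ and $\sigma_p\le S_k(p)$ for all $1<p<2$.*

*(ii) If nonzero vectors $y,y'\in\mathbb R^2$ form an angle $\gamma$ with $3\pi2^{-k}\le\gamma<\pi$, then $\Delta_H(y,y')\ge t_k\min(|y|,|y'|)$.*

**Proof.** (i) We use two families of generators.

* For $l<k$ and $0\le i<2^l$, take $(\kappa_l-\kappa_{l+1})2^{-l}\mathbf e(i2^{-l})$. These vectors have length at most $a_l$. They reproduce exactly the contribution of $\mu-\mu_k$ to $H$.
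* For each of the $2^k$ intervals $J=[i2^{-k},(i+1)2^{-k})$, take $v_J=\int_J\mathbf e(u)\,d\mu_k(u)$. By (10), $|v_J|\le a_k$.

The bound on $\sigma_p$ follows.

For $y\ne0$, the function $y\cdot\mathbf e(u)$ has exactly one zero in $[0,1)$. If $J$ does not contain this zero, then $|y\cdot v_J|=\int_J|y\cdot\mathbf e|\,d\mu_k$. On the remaining interval, $|y\cdot\mathbf e(u)|\le\pi2^{-k}|y|$. The error is thus at most $\pi2^{-k}a_k|y|=\pi t_k|y|$.

(ii) The numbers $y\cdot\mathbf e(u)$ and $y'\cdot\mathbf e(u)$ have opposite signs exactly on an arc $G\subset\mathbb R/\mathbb Z$ of length $\gamma/\pi$. Therefore
$$
\Delta_H(y,y')=2\int_G\min\big(|y\cdot\mathbf e(u)|,\,|y'\cdot\mathbf e(u)|\big)\,d\mu(u).
$$
The middle third of $G$ has length at least $2^{-k}$, so its $\mu$-measure is at least $a_k$ by (10). On that third, the integrand is at least
$$\sin(\gamma/3)\min(|y|,|y'|)\ge2^{-k}\min(|y|,|y'|).\qquad ∎$$

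### Step 2. Summability

Let $\Pi=\{p\in(1,2):I_p(\omega)<\infty\}$. This set is nonempty, because $\omega(\delta)\ge\delta$ on $[0,1]$. We claim that
$$
\sum_{k\ge1}b_k(p)<\infty\quad\text{for }p\in\Pi,\qquad\text{where } b_k(p)=t_{k-1}^{p-1}S_k(p)^{n-1}. \tag{11}
$$

Since $a_k\le a_{k-1}$, we have $S_k(p)\le3S_{k-1}(p)$. So it suffices to bound $\sum_kt_k^{p-1}S_k(p)^{n-1}$. Put $\beta=\frac{p-1}{n-1}$ and $w_l=t_l^\beta\,2^la_l^{p-1}$. Since $t_k\le2^{l-k}t_l$ for $l\le k$,
$$t_k^\beta S_k(p)\le\sum_{l\le k}2^{-\beta(k-l)}w_l .$$
Young's convolution inequality in $\ell^{n-1}$ now gives
$$
\sum_kt_k^{p-1}S_k(p)^{n-1}\le C\sum_kw_k^{n-1}=C\sum_k2^{k(n-p)}a_k^{n(p-1)}.
$$
The last sum is finite by (2). This proves (11).

Choose $p_1,p_2,\ldots\in\Pi$ such that every $p\in\Pi$ is at least some $p_i$. Choose $k_1<k_2<\cdots$ such that
$$\sum_{k\ge k_l}b_k(p_i)\le2^{-nl}\qquad\text{for all }i\le l.$$
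Put $L_k=l$ for $k_l\le k<k_{l+1}$, and $L_k=0$ for $k<k_1$. Then $L_k\to\infty$, and
$$
\sum_{k\ge1}2^{(n-1)L_k}\,b_k(p_i)<\infty\qquad\text{for every }i. \tag{12}
$$

### Step 3. Definition of the body

Choose positive numbers $s_1,s_2,\dots$ such that
$$
s_1\le\frac1{4n},\qquad s_{l+1}\le\frac{s_l}3,\qquad s_l\le\frac{t_k}2\ \text{ whenever }L_k<l .
$$
This is possible because, for each $l$, only finitely many $k$ satisfy $L_k<l$.

Let $\epsilon_1,\epsilon_2,\dots$ be independent and uniformly distributed on $\{0,1\}$. Let $\rho$ be the distribution of $\sum_l\epsilon_ls_l$. It is supported in $[0,\frac1{2n}]$. It has no atoms, since different sequences give different sums.

Let $\rho_k$ be the distribution of the truncated sum $\sum_{l\le L_k}\epsilon_ls_l$. It has $2^{L_k}$ atoms. The full and truncated sums differ by at most $t_k$.

For $0\le s\le\frac1{2n}$, define the matrix
$$A_s=\mathrm{Id}+\big(s^{\,n(i-1)+j}\big)_{i,j=1}^n .$$
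Then $\|A_s-\mathrm{Id}\|\le\frac12$. The exponents are distinct and positive, so
$$
s\mapsto v\cdot A_sy\ \text{ is a nonzero polynomial for all }v,y\in\mathbb R^n\setminus\{0\}. \tag{13}
$$
Summing over ordered pairs, define
$$
h(y)=\sum_{i\ne j}\int H\big((A_sy)_i,(A_sy)_j\big)\,d\rho(s). \tag{14}
$$
This is a norm on $\mathbb R^n$. Let $K$ be the origin-symmetric convex body with support function $h$.

### Step 4. Strict convexity

Let $\mathbf e_{ij}(u)\in\mathbb R^n$ be the unit vector with $i$-th coordinate $\cos\pi u$ and $j$-th coordinate $\sin\pi u$. Then
$$
h(y)=\sum_{i\ne j}\iint|\mathbf e_{ij}(u)\cdot A_sy|\,d\rho(s)\,d\mu(u).
$$
Fix $y\neq0$. By (13), and because $\rho$ has no atoms, $\mathbf e_{ij}(u)\cdot A_sy\ne0$ for $(\rho\times\mu)$-almost every $(s,u)$. By dominated convergence, $h$ is differentiable at $y$.

The face of $K$ with outer normal $y$ is the subdifferential of $h$ at $y$, so it is a single point. Thus $K$ is strictly convex.

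### Step 5. Smoothness

Constants in this step depend only on $n$. Let $\theta,\theta'$ be outer unit normals of supporting hyperplanes at $x,x'\in\partial K$. Put $d=|\theta-\theta'|$. We prove that
$$
0<d\le\frac1{8\sqrt n}\quad\Longrightarrow\quad d\le C\,\omega(|x-x'|). \tag{15}
$$

Choose $k$ with $2^{-k}\le d/(96\pi n)<2^{1-k}$. Fix $s\in[0,\frac1{2n}]$, and put $y=A_s\theta$ and $y'=A_s\theta'$. Then
$$
\tfrac12\le|y|,|y'|\le2,\qquad|y-y'|\le\frac1{4\sqrt n},\qquad
\operatorname{dist}(y',\mathbb Ry)\ge\tfrac12\operatorname{dist}(\theta',\mathbb R\theta)\ge\frac d4 .
$$
Choose $i$ with $|y_i|\ge1/(2\sqrt n)$. Then $|y_i'|\ge1/(4\sqrt n)$. The vector $y_iy'-y_i'y$ has length at least $d/(8\sqrt n)$, and its $i$-th coordinate is zero. So for some $j\ne i$,
$$|y_iy_j'-y_i'y_j|\ge\frac d{8n}.$$

The planar vectors $(y_i,y_j)$ and $(y_i',y_j')$ have lengths between $1/(4\sqrt n)$ and $2$. The angle $\gamma$ between them therefore satisfies
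$$\gamma\ge\sin\gamma\ge\frac d{32n}\ge3\pi2^{-k},$$
and in particular $\gamma<\pi$. Apply Lemma 5(ii) to this pair. All other pairs in (14) contribute nonnegatively to $\Delta_h$. Since $k$ does not depend on $s$, integration in $s$ gives
$$
\Delta_h(\theta,\theta')\ge\frac{t_k}{4\sqrt n}\ge c\,d\,a_k. \tag{16}
$$

On the other hand, $x\cdot\theta=h(\theta)$ and $x\cdot(\theta+\theta')\le h(\theta+\theta')$. Hence
$$x\cdot(\theta-\theta')\ge2h(\theta)-h(\theta+\theta').$$
Adding the corresponding inequality for $x'$ gives
$$
d\,|x-x'|\ge(x-x')\cdot(\theta-\theta')\ge2\Delta_h(\theta,\theta').
$$
Together with (16), this yields $|x-x'|\ge c\,a_k$, where we may assume $c\le1$. By regularity,
$$\omega(|x-x'|)\ge c\,\omega(a_k)=c\,2^{-k}\ge c'd.$$
This proves (15).

If a boundary point had two different outer unit normals, they would not be antipodal, because $K$ has interior points. The normal cone is convex, so the point would then have two different normals arbitrarily close together. This contradicts (15) with $x=x'$.

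Every boundary point thus has a unique supporting hyperplane, so $\partial K$ is $C^1$. Its normal map is uniformly continuous, so $d\le1/(8\sqrt n)$ whenever $|x-x'|$ is small enough. Now (15) shows that $\partial K\in C^{1,\omega}$.

### Step 6. Integrability

In (14), replace $H$ by $H_k$ and $\rho$ by $\rho_k$. The result is the support function of a zonotope $Z_k$. The function $H$ and the map $s\mapsto A_s$ are Lipschitz. Lemma 5(i) and Step 3 therefore give
$$
|h(y)-h_{Z_k}(y)|\le Ct_k|y|,\qquad\sigma_p(Z_k)\le C\,2^{L_k}S_k(p).
$$
By (12) and Proposition 4, $\widehat{1_K}\in L^{p_i}$ for every $i$. Since $\widehat{1_K}$ is bounded, it belongs to $L^p$ for every $p\in\Pi$.

For $p\in(1,2)\setminus\Pi$, Step 5 and Theorem 1 give $\widehat{1_K}\notin L^p$. Theorem 3 is proved. ∎
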